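\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\title{Exponential growth of ponds in three-dimensional invasion percolation, under the hyperscaling postulate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\nconn}{\nleftrightarrow}
\newcommand{\ov}{\overline{v}}
\newcommand{\Piv}{\mathcal{P}}
\newcommand{\rad}{\operatorname{rad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
The outlets of invasion percolation cut the invaded region into a chain of finite ponds. The ponds are known to grow exponentially on regular trees, where the model is solvable, and on $\Z^2$, where planar duality is available. We prove almost sure exponential growth on $\Z^3$ under one hypothesis on critical Bernoulli percolation, which we do not prove: the hyperscaling postulate that annulus crossing probabilities are bounded away from $1$. The main step is a three-dimensional counterpart of Kesten's near-critical estimates for pivotal edges.
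\end{abstract}

\section{Introduction and definitions}

\subsection{The model: ponds and outlets on the cubic lattice}

Give the edges of $\Z^3$ independent Uniform$[0,1]$ weights $U_e$. The invasion starts at the origin $o$. At each step it takes the lightest uninvaded edge that has an endpoint among the vertices reached so far.

An edge is \emph{$q$-open} if $U_e\le q$. The $q$-open edges form Bernoulli percolation, with law $\P_q$ and critical value $p_c$. The invaded weights have limit superior $p_c$ \cite{CCN,HPS}. Since there is no infinite cluster at $p_c$, infinitely many of them exceed $p_c$.

An \emph{outlet} is an invaded edge that is heavier than every edge invaded after it. The outlets form a sequence $e_1,e_2,\dots$ whose weights $Q_n$ decrease to $p_c$. Let $\hat V_n$ be the step at which $e_n$ is invaded, with $\hat V_0=0$. The $n$th \emph{pond} consists of the edges invaded at steps $\hat V_{n-1}+1,\dots,\hat V_n$. We study how fast the ponds grow and how fast $Q_n$ approaches $p_c$.

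\subsection{Known results}

On a regular tree, Goodman \cite{Goodman}, building on \cite{AGHS}, represented the outlet weights by a product of independent uniform variables and deduced exponential growth with exact constants. On $\Z^2$, the size of a fixed pond was studied in \cite{BJV,DSV}, and Damron and Sapozhnikov \cite{DS1,DS2} proved exponential growth and limit theorems. Goodman suggested that a common mechanism operates on much more general graphs. The growth rate also enters Newman and Stein's analysis of random walk in a rugged landscape \cite{NS}. We know of no earlier superpolynomial lower bound on $\Z^3$, conditional or not.

Neither existing method applies there. On a tree the invasion starts afresh after each outlet, whereas on a lattice each pond grows among the walls left by the earlier ones. The planar proofs handle this with circuits and with Kesten's scaling theory \cite{Kesten87}, which rest on duality.

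New tools have recently become available. The Kozma--Nitzan inequality \cite{KN} has been proved (see \cite{BR}), and with it the absence of an infinite critical cluster on $\Z^d$. Feng \cite{Feng} and, independently, Demin \cite{Demin} obtained polynomial one-arm decay by comparing a cluster with a deterministic path. Feng's inequality is essential below. The recent preprint \cite{QM3} concerns quasi-multiplicativity and scaling relations on $\Z^3$. We have not had access to its text, and sections \ref{s:glue} and \ref{s:important} may overlap with it.

\subsection{Summary of notation}

Let $\ov_n$ be the endpoint of $e_n$ that is reached last, and let $\ov_0=o$. Let $V_n$ be the number of edges in the $n$th pond, $R_n$ its diameter, and $L_n$ the length of a shortest path in it from $\ov_{n-1}$ to $\ov_n$. Put $\hat L_n=L_1+\dots+L_n$, and let $R_n'$ be the diameter of the union of the first $n$ ponds.

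Distances are in the supremum norm. The box of centre $x$ and radius $r$ is $B(x,r)$, its inner vertex boundary is $\partial B(x,r)$, and $B(r)=B(o,r)$. We write $X\conn Y$ if an open path, possibly of length zero, joins the vertex sets $X$ and $Y$. A deterministic path is identified with its vertex set and need not be open. Put
\[
\pi_q(a,b)=\P_q(B(a)\conn\partial B(b)).
\]

Let $x_e$ be the lexicographically smaller endpoint of an edge $e$. For an integer $r\ge1$, call $e$ \emph{$r$-important at level $q$} if, in $B(x_e,r)$ with $e$ deleted, the $q$-open clusters of the two endpoints of $e$ are distinct and both meet $\partial B(x_e,r)$. This event decreases in $r$ and is independent of $U_e$. Put
\[
t_q(r)=r^3\,\P_q(e\text{ is $r$-important}).
\]
Positive constants $c,C$ may change from line to line. We use the Harris and BK inequalities and Russo's formula freely.

\section{Main results}

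\subsection{Exponential growth of the ponds}

Our results are conditional on the following hypothesis, which is in force throughout:
\begin{equation}\tag{H}\label{H}
\text{there is $\delta_0>0$ such that $\pi_{p_c}(r,2r)\le1-\delta_0$ for all integers $r\ge1$.}
\end{equation}
This is a form of the hyperscaling postulate of Borgs, Chayes, Kesten and Spencer \cite{BCKS}, imposed at $p_c$ only. It is expected to hold below six dimensions. We do not assume that any critical exponent exists.

\begin{thm}\label{t:main}
Assume \eqref{H}. There are constants $0<c<C<\infty$ such that, with probability $1$, for all large $n$ every component of
\[
\Bigl(\log\tfrac1{Q_n-p_c},\ \log L_n,\ \log\hat L_n,\ \log R_n,\ \log R'_n,\ \log V_n,\ \log\hat V_n,\ \log|\ov_n|\Bigr)
\]
lies between $cn$ and $Cn$.
\end{thm}

In particular, the number of outlets in $B(r)$ is almost surely of order $\log r$, and the number heavier than $p_c+\epsilon$ is of order $\log(1/\epsilon)$. We do not prove that the growth rates converge.

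\subsection{Important edges near criticality}

Theorem \ref{t:main} rests on the following result about Bernoulli percolation. The \emph{window} $J_k$ is the set of levels whose correlation length is of order $2^k$.

\begin{thm}\label{t:imp}
Assume \eqref{H}. There are constants $\alpha\in(0,\frac12]$, $\delta>0$ and $k_0$, levels $1=q_{k_0-1}>q_{k_0}\ge q_{k_0+1}\ge\cdots$, and a function $I$ on $(p_c,1]$ with the following properties. Write $J_k=(q_k,q_{k-1}]$. For $k\ge k_0$,
\begin{equation}\label{e:windows}
c8^{-k}\le q_k-p_c\le C2^{-\alpha k},\qquad \pi_{q_k}(2^k,2^{k+1})\le1-\delta,\qquad \int_{J_k}I(q)\,dq\le1 .
\end{equation}
For $q\in J_k$ and all integers $r,m\ge1$,
\begin{equation}\label{e:t}
I(q)\ge c2^{\alpha k},\qquad t_q(r)\le C_m\,I(q)\min\bigl\{(r/2^k)^\alpha,\ (2^k/r)^m\bigr\}.
\end{equation}
\end{thm}

Thus, while the level crosses one window, a box of the size of the correlation length sees a bounded number of mergers of large clusters, and much smaller boxes rarely see any. This takes the place of the renewal structure of the tree.

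\subsection{Outline of the paper}

Section \ref{s:structure} bounds the number of outlets in terms of pivotal edges. Section \ref{s:growth} deduces Theorem \ref{t:main} from Theorem \ref{t:imp}, by an argument in which the dimension plays no special role. Section \ref{s:glue} shows that two long paths at a comparable distance are connected at $p_c$ with probability bounded below. Section \ref{s:important} uses this in place of planarity to prove Theorem \ref{t:imp}.

\section{Outlets and pivotal edges}\label{s:structure}

\subsection{The structure of a pond}

When $e_n$ is invaded, every other available edge is heavier than $Q_n$ and so is never invaded. Hence $\ov_n$ is a new vertex, and the later edges form an infinite connected $Q_{n+1}$-open graph that contains $\ov_n$ and no earlier vertex.

Let $P_n$ be the set of vertices first reached at steps $\hat V_{n-1},\dots,\hat V_n-1$. The previous remark, applied to $n-1$ and to $n$, shows that $P_n$ is the $Q_n$-open cluster of $\ov_{n-1}$ once $e_n$ is deleted. It contains the other endpoint of $e_n$.

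Let $\rad(e)$ be the supremum of the $r$ for which $e$ is $r$-important at level $U_e$, or $0$ if there are none. Then
\begin{equation}\label{e:rad}
P_n\subseteq B(x_{e_n},\rad(e_n)).
\end{equation}

\subsection{Lowering the weight of an outlet}

For $s>p_c$, put $v_s=\ov_n$, where $n$ is the number of outlets heavier than $s$. Let $\Piv_s$ be the set of edges $e$ such that, with $e$ deleted, the $s$-open cluster of $v_s$ is finite and contains one endpoint of $e$, while that of the other endpoint is infinite. An edge $e\in\Piv_s$ is $r$-important at level $s$ whenever $1\le r\le|x_e-v_s|$.

\begin{lemma}\label{l:lower}
Let $E$ be a finite set of edges, let $N$ be the number of outlets in $E$, and let $\Lambda=p_c^{-1}\int_{p_c}^1|\Piv_s\cap E|\,ds$. Then for $m\ge1$,
\begin{equation}\label{e:stein}
\E(N;\,N\ge m)\le\E(\Lambda;\,N\ge m-1).
\end{equation}
Moreover, the expected number of $n$ with $e_n\in E$ and $|x_{e_n}-\ov_{n-1}|\le r$ is at most
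\begin{equation}\label{e:small}
p_c^{-1}\,\E\int_{p_c}^1\#\{e\in\Piv_s\cap E:\ |x_e-v_s|\le r\}\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $e=e_n$ has weight $s$, and lower its weight to $u\le p_c$. The first $\hat V_{n-1}$ steps are unchanged, and afterwards the invasion stays in the infinite $s$-open cluster of $\ov_{n-1}$. So $e_1,\dots,e_{n-1}$ remain outlets, and in the new configuration $v_s=\ov_{n-1}$ and $e\in\Piv_s$.

That cluster consists of finitely many edges within $P_n$, the edge $e$, and an infinite part beyond $e$. The edges beyond $e$ are invaded in the same order as before. When $e_i$ with $i>n$ is invaded, all available edges within $P_n$ are heavier than $e_i$, and from then on the part beyond $e$ always offers a lighter edge. So $e_i$ also remains an outlet.

Thus, with the other weights fixed, if $\{e\text{ is an outlet},\,N\ge m\}$ holds for $U_e=s$, then $\{e\in\Piv_s,\,N\ge m-1\}$ holds for $U_e=u$. Integrate over $s$, average over $u\in[0,p_c]$ and sum over $e\in E$ to obtain \eqref{e:stein}. The same argument gives \eqref{e:small}.
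\end{proof}

\section{Growth of the ponds: proof of Theorem \ref{t:main}}\label{s:growth}

In this section we take Theorem \ref{t:imp} as given. Write $k(s)=k$ for $s\in J_k$, and put $A_j=\{x:2^j\le|x|<2^{j+1}\}$. The vertex $v_s$ may have very atypical surroundings. We therefore bound $\Piv_s$ for the worst position of $v_s$, which requires high moments.

\subsection{Moment bounds for important edges}

Let $Y_s(z,r)$ be the number of edges $e$ with $x_e\in B(z,r)$ that are $r$-important at level $s$. It depends only on the weights in $B(z,2r)$, and its mean is at most $81t_s(r)$.

\begin{lemma}\label{l:mom}
For $s\in J_k$ and all $r,m\ge1$,
\[
\|Y_s(z,r)\|_m\le C_m\,I(s)\min\{(r/2^k)^\alpha,\ 2^k/r\}.
\]
\end{lemma}

\begin{proof}
Take an integer $m>3/\alpha$, and put $a(r)=\sup_{y>0}y^m\,\P(Y_s(z,r)>y)$. Cover $B(z,Kr)$ by a grid of $K^3$ disjoint boxes $B(z_i,r)$. Then $Y_s(z,Kr)\le\sum_iY_i$, where $Y_i=Y_s(z_i,r)$.

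If the sum exceeds $y$, then either some $Y_i$ exceeds $y/(54m)$, or at least $27m$ of them exceed $y/(2K^3)$. In the second case, $m$ of these belong to pairwise non-adjacent boxes. Variables of such boxes are independent, so a union bound and Markov's inequality give
\[
a(Kr)\le K^3(54m)^m\,a(r)+C_{K,m}\,t_s(r)^m .
\]
Fix $K$ with $K^3(54m)^m\le K^{\alpha m}/2$, and put $b(r)=a(r)\bigl(I(s)(r/2^k)^\alpha\bigr)^{-m}$. By \eqref{e:t}, $b(Kr)\le b(r)/2+C$. Also $b(1)\le C$, because $Y_s(z,1)\le81$ and $I(s)\ge c2^{\alpha k}$. So $b$ is bounded on powers of $K$, and hence everywhere by covering.

Since $m$ can be arbitrarily large, $\|Y_s(z,r)\|_m\le C_mI(s)(r/2^k)^\alpha$ for all $m$ and $r$. For $r\ge2^k$, combine this with $\E Y^m\le(\E Y)^{1/2}(\E Y^{2m-1})^{1/2}$ and the rapid decay of $\E Y$ given by \eqref{e:t}.
\end{proof}

\subsection{Heavy outlets lie near the origin}

\begin{lemma}\label{l:loc}
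There are random variables $\lambda_j\ge0$, determined by the weights within distance $2^{j-1}$ of $A_j$, such that $\P(\lambda_j\ge\lambda)\le C2^{-20\lambda}$ and
\[
\ov_n\in A_j\quad\Longrightarrow\quad k(Q_n)\ge j-\lambda_j .
\]
\end{lemma}

\begin{proof}
We use a recursion familiar from the Boolean model \cite{Gouere}. Let $J\subseteq J_k$ be an interval with $\int_JI\le\mu$, where $\mu$ is a small constant. A \emph{$J$-step} goes from an endpoint of an edge $e$ with $U_e\in J$ to any point of $B(x_e,\rad(e))$. Let $H_J(z,r)$ be the event that a sequence of $J$-steps leads from $B(z,r)$ to the outside of $B(z,2r)$. It depends only on the weights in $B(z,9r)$. Call its probability $h(r)$.

Suppose that $H_J(z,100r)$ holds. Either some edge touching $B(z,200r)$ has $U_e\in J$ and $\rad(e)\ge r$, or all the steps up to the exit have length at most $r$. In the latter case $H_J(z',r)$ holds at two points $z'\in r\Z^3\cap B(z,200r)$ more than $18r$ apart. Hence
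\[
h(100r)\le Ch(r)^2+C\int_Jt_s(r)\,ds\le Ch(r)^2+C\mu\min\{1,(2^k/r)^{50}\}.
\]
Also $h(1)\le C|J|\le C\mu$. If $\mu$ is small enough, induction gives $h(r)\le C\mu\min\{1,(2^k/r)^{50}\}$ whenever $r$ is a power of $100$.

Split each window into at most $m_0=\lceil1/\mu\rceil$ such intervals. Let $\bar\lambda$ be a large constant. For $k\le j-\bar\lambda$, let $r_{jk}$ be the largest power of $100$ not exceeding $2^{(j+k)/2}$. Call $k$ \emph{bad} if $H_J(z,r_{jk})$ holds for one of the intervals $J\subseteq J_k$ and some $z\in r_{jk}\Z^3$ within distance $2^{j-2}$ of $A_j$. This has probability at most $C2^{3(j-k)/2}2^{-25(j-k)}$. Let $\lambda_j$ be the maximum of $\bar\lambda$ and of $j-k$ over bad $k$. It has the stated tail and range of dependence.

Suppose that $\ov_n\in A_j$ and $k(Q_n)<j-\lambda_j$. By \eqref{e:rad}, the sequence $\ov_n,\ov_{n-1},\dots,\ov_0$ consists of steps, and their weights increase. It therefore splits into consecutive runs of $J$-steps, with at most $m_0$ runs for each $k\le k(Q_n)$. None of these $k$ is bad, so a run that starts within distance $2^{j-3}$ of $A_j$ moves at most $3r_{jk}$. The total displacement is at most
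\[
3m_0\sum_{k\le j-\bar\lambda}2^{(j+k)/2}<2^{j-3},
\]
provided $\bar\lambda$ is large. This contradicts $\ov_0=o$.
\end{proof}

\subsection{Counting the outlets}

\begin{prop}\label{p:count}
With probability $1$, for all large $j$:
\begin{enumerate}
\item[(a)] at most $Cj$ outlets $e$ have $|x_e|<2^j$;
\item[(b)] if $x_{e_n}\in A_j$, then $|x_{e_n}-\ov_{n-1}|>2^{j/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $j\ge6$ and $0\le i\le j-2$. Let $D_{ij}(s)$ be the maximum of $Y_s(z,2^i)$ over those $z\in2^i\Z^3$ for which $B(z,2^i)$ meets $A_j$. Lemma \ref{l:mom}, with $m\ge12/\alpha$, gives for $s\in J_k$
\begin{equation}\label{e:D}
\|D_{ij}(s)\|_4\le C\,2^{\alpha(j-i)/4}\,I(s)\min\{2^{\alpha(i-k)},\ 2^{k-i}\}.
\end{equation}

Sort the edges $e\in\Piv_s$ with $x_e\in A_j$ by the dyadic scale of $|x_e-v_s|$. If this distance is less than $2^{j-2}$, then $v_s$ lies in $A_{j-1}\cup A_j\cup A_{j+1}$ and equals $\ov_n$ for some $n$ with $Q_n>s$. Lemma \ref{l:loc} then gives $k(s)\ge j-\lambda_j^*$, where $\lambda_j^*=1+\max(\lambda_{j-1},\lambda_j,\lambda_{j+1})$. So the number of these edges is at most a constant times
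\[
W_j(s)=D_{j-2,j}(s)+\mathbf 1\{k(s)\ge j-\lambda^*_j\}\Bigl(1+\sum_{i<j-2}D_{ij}(s)\Bigr).
\]
By \eqref{e:t}, the term $1$ obeys the bound \eqref{e:D} for $i=0$. For $k<j$, the indicator has $L^4$ norm at most $C2^{-5(j-k)}$. H\"older's inequality and \eqref{e:D} give
\[
\|W_j(s)\|_2\le C\,I(s)\,2^{-\alpha|j-k|}\qquad(s\in J_k).
\]
Hence $Z_j=\int_{p_c}^1W_j(s)\,ds$ satisfies $\|Z_j\|_2\le C$. Moreover $Z_j$ and $Z_{j'}$ are independent if $|j-j'|>5$.

Apply Lemma \ref{l:lower} with $E=\{e:|x_e|<2^n\}$. Then $\Lambda\le C+C\sum_{6\le j<n}Z_j$, and the right side has mean and variance $O(n)$. So $\E(\Lambda-a)_+\le C\sqrt n$, where $a=C'n$ for a suitable integer $C'$. For $m\ge2a$, \eqref{e:stein} gives
\[
\P(N\ge m)\le\tfrac12\,\P(N\ge m-1)+Cn^{-1/2}.
\]
Iterating, $\P(N\ge2a+n)\le2^{-n}+Cn^{-1/2}$. The Borel--Cantelli lemma along $n=1,2,4,\dots$ proves (a).

For (b), take $E=\{e:x_e\in A_j\}$ and $r=2^{j/2}$ in \eqref{e:small}. Only the terms of $W_j$ with $i\le j/2$ are needed. By \eqref{e:D}, their integral has mean at most $C2^{-\alpha j/4}$, which is summable in $j$.
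\end{proof}

\subsection{Completion of the proof}

Put $k_n=k(Q_n)$, and define $j_n$ by $\ov_n\in A_{j_n}$. The variables $\lambda_j$ are independent along each residue class modulo $4$ and have uniformly bounded moments. So, almost surely,
\begin{equation}\label{e:slln}
\sum_{j\le l}(1+\lambda_j)^2\le Cl\qquad\text{for all large $l$.}
\end{equation}
In particular $\lambda_j\le j/2$ eventually, and Lemma \ref{l:loc} gives $j_n\le2k_n$ for large $n$. Since $k_n$ is nondecreasing and tends to infinity, the first $n$ outlets eventually lie in $B(2^{2k_n+1})$. Proposition \ref{p:count}(a) gives $n\le Ck_n$.

Call $j\ge k_0$ \emph{blocked} if no $q_j$-open path joins $B(2^j)$ to $\partial B(2^{j+1})$. These events are independent and have probability at least $\delta$. So for large $l$ at least $\delta l/2$ indices below $l$ are blocked, and one of them lies in $[l/2,l)$. An infinite $Q_{m+1}$-open path starts from $\ov_m$. Therefore
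\begin{equation}\label{e:blocked}
j\text{ blocked and }k_{m+1}>j\quad\Longrightarrow\quad m\ge1\text{ and }j_m\ge j .
\end{equation}
Taking $m=n$ shows that $j_n\ge k_n/2$ for large $n$.

For a blocked $j<k_n$, take the least $m$ with $k_{m+1}>j$. Then $1\le m<n$, and \eqref{e:blocked} and Lemma \ref{l:loc} give $j_m-\lambda_{j_m}\le k_m\le j\le j_m$. So these $j$ are covered by the intervals $[i-\lambda_i,i]$ for at most $n$ distinct values $i\le2k_n$. By Cauchy--Schwarz and \eqref{e:slln}, $\delta k_n/2\le\sqrt{Cnk_n}$. Hence $k_n\le Cn$.

We have shown that $j_n$ and $k_n$ are of order $n$. By \eqref{e:windows}, so is $\log\frac1{Q_n-p_c}$.

Each of $L_n,\hat L_n,R_n,R_n',V_n$ lies between $|\ov_n-\ov_{n-1}|$ and $\hat V_n$. Proposition \ref{p:count}(b) gives $|\ov_n-\ov_{n-1}|\ge e^{cn}$. By \eqref{e:t}, the expected number of edges in $B(2^{2k+1})$ with $U_e\in J_k$ and $\rad(e)\ge2^{3k}$ is summable in $k$. So, by \eqref{e:rad}, the first $n$ ponds eventually lie in $B(2^{4k_n})$, and $\hat V_n\le e^{Cn}$. This proves Theorem \ref{t:main}.\qed

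\section{Gluing paths at criticality}\label{s:glue}

\subsection{Two inequalities on general graphs}

Consider independent bond percolation on a finite graph, with arbitrary edge probabilities. Gladkov \cite{Gladkov} proved that, for any three vertices,
\begin{equation}\label{e:gladkov}
\P(a\conn b\conn c)^2\le8\,\P(a\conn b)\,\P(a\conn c)\,\P(b\conn c).
\end{equation}
The first inequality of the next proposition is Feng's. The second is a small extension by his method.

\begin{prop}\label{p:feng}
Let $X,A$ be vertex sets with $\P(X\conn A)>0$. There is a probability measure $\nu$ on the paths from $X$ to their first point in $A$ such that, for all vertex sets $T,T'$,
\begin{align}
\P(X\nconn T\mid X\conn A)&\le\int\P(X\cup\gamma\nconn T)^{1/3}\,d\nu(\gamma),\label{e:F1}\\
\P(X\conn T,\,X\conn T'\mid X\conn A)&\ge\frac1{36}\int\P(X\cup\gamma\conn T)\,\P(X\cup\gamma\conn T')\,d\nu(\gamma).\label{e:F2}
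\end{align}
\end{prop}

\begin{proof}
If $X$ meets $A$, take a one-point path and use Harris's inequality. Otherwise contract $X$ to a vertex. Feng \cite[section 2]{Feng} replaces each vertex by a path of edges that are always open. On $\{X\conn A\}$ he then constructs a random open path $\Gamma$ from $X$ to $A$, without reference to $T$. Let $S=\Gamma\setminus A$.

His Lemmas 1 and 2 identify the law $\hat\P$ of the edges off $\Gamma$, given $\Gamma$. Colour $A$ red, colour $S$ red or blue by fair coins, and condition on there being no open path off $\Gamma$ from red to blue. Given the edges, each cluster meeting $S$ is then red with probability at least $\frac12$. His Proposition 1 states that $\hat\P(S\nconn T)\le\P(S\nconn T)^{1/3}$. Project $\Gamma$ to the original graph, stop it at $A$, erase its loops, and let $\nu$ be the resulting law. This gives \eqref{e:F1}.

Let $E_T$ be the event that $T$ is joined off $\Gamma$ to a red vertex of $S$. Since $1-(1-u)^{1/3}\ge u/3$, we have $\hat\P(E_T)\ge\frac16\P(S\conn T)$. It remains to show that $E_T$ and $E_{T'}$ are positively correlated under $\hat\P$.

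As in the proof of \cite[Proposition 2]{Feng}, join each vertex of $S$ to two new vertices $r^*,b^*$ by edges of probability $z$, and condition on $A\cup\{r^*\}\nconn b^*$. Call a vertex of $S$ red if its edge to $r^*$ is open. As $z\uparrow1$ this measure converges to $\hat\P$. By \cite[Theorem 2.1]{BHK}, increasing functions of the open cluster of a set are positively correlated given that the set is not connected to a second set. Both $E_T$ and $E_{T'}$ are increasing in the cluster of $A\cup\{r^*\}$, so \eqref{e:F2} follows.
\end{proof}

With one exception we use \eqref{e:F2} for a single target, by taking $T'=X$.

\subsection{Regularity of the one-arm probability}

Until section \ref{ss:corr}, the level is $p_c$ and is omitted. Write
\[
\pi(r)=\pi(0,r),\qquad\tau(x)=\P(o\conn x),\qquad S(r)=\sum_{i=0}^r\pi(i).
\]
By independence, $\tau(x)\le\pi(\lfloor(|x|-1)/2\rfloor)^2$ for $x\ne o$. Call a set \emph{spread} if one of the three coordinates is injective on it. A connected set of diameter at least $r$ contains a spread set of $r$ points. If $X$ is spread and $|X|=r$, then
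\begin{equation}\label{e:energy}
\sum_{x\in X}\sqrt{\tau(x-y)}\le5S(r)\qquad\text{for every $y$.}
\end{equation}

\begin{lemma}\label{l:hit}
Let $X,T\subseteq D\subseteq\Z^3$, where $X$ is spread and $|X|=r$. Then
\[
\P(X\conn T\text{ in }D)\ge c\min\Bigl\{1,\ \frac1{S(r)}\sum_{x\in X}\P(x\conn T\text{ in }D)\Bigr\}.
\]
If $T$ is a single point, the minimum with $1$ can be dropped.
\end{lemma}

\begin{proof}
We may assume that $D$ is finite. Put $b_x=\P(x\conn T\text{ in }D)$ and $s=\sum_xb_x$, and contract $T$. By the BK inequality, $x$ and $x'$ are connected in the contracted graph with probability at most $\tau(x-x')+b_xb_{x'}$. So \eqref{e:gladkov} gives
\[
\P(x\conn T,\ x'\conn T\text{ in }D)\le\sqrt8\,\Bigl(\tfrac12(b_x+b_{x'})\sqrt{\tau(x-x')}+b_xb_{x'}\Bigr).
\]
By \eqref{e:energy}, the number of points of $X$ joined to $T$ has second moment at most $C(sS(r)+s^2)$. Its mean is $s$, and the claim follows. For a single point $T$, \eqref{e:energy} gives $s\le5S(r)$.
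\end{proof}

Let $W$ be the set of points of $B(r)$ joined to $\partial B(2r)$, and let $N$ be the number of clusters of $B(2r)$ that meet $W$. By \eqref{H} and the BK inequality, $\E N\le1/\delta_0$. At least $|W|^2/N$ ordered pairs in $W$ are connected in $B(2r)$, and $\E(|W|^2/N)\ge(\E|W|)^2/\E N$. Hence
\begin{equation}\label{e:avg}
\sum_{|x|\le2r}\P(o\conn x\text{ in }B(3r))\ge c\,r^3\pi(3r)^2 .
\end{equation}

The next lemma is where we need the dimension to be three.

\begin{lemma}\label{l:AB}
There is $\kappa>0$ such that $\pi(j,R)\ge c(j/R)^{1-\kappa}$ for $1\le j\le R$.
\end{lemma}

\begin{proof}
By \eqref{H} and independence, any $n$ well-separated cylinders of a large fixed aspect ratio are all traversed lengthwise by open paths with probability at most $(1-\delta_0)^n$. This is the hypothesis of Aizenman and Burchard's roughness theorem \cite[Theorem 1.3]{AB}. That theorem provides $s>1$ with the following property. For each $\epsilon>0$, with probability at least $1-\epsilon$, uniformly in $R$, every open path in $B(2R)$ of diameter at least $R/4$ meets at least $c(\epsilon)(R/j)^s$ boxes of a grid of mesh $j$, for all $1\le j\le R$.

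At criticality $\pi(R,2R)\ge c$ \cite[Chapter 5]{Kesten82}. Apply the above to the middle part of a self-avoiding crossing. For $j\le R/100$, each box met by that part has two disjoint open arms to distance $R/8$. The BK inequality gives $C(R/j)^3\pi(j,R/8)^2\ge c(R/j)^s$. Take $\kappa=(s-1)/2$. The remaining cases follow by monotonicity.
\end{proof}

\begin{lemma}\label{l:reg}
We have $S(r)\le Cr\pi(r)$ for $r\ge1$. Consequently, for $1\le j\le r$ and $1\le|x|\le r$,
\begin{equation}\label{e:reg}
\pi(j)\le C\,\frac rj\,\pi(r),\qquad\tau(x)\le C\,\frac{r^2}{|x|^2}\,\pi(r)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $j\le R/16$. In the graph $B(R)$, apply \eqref{e:F2} with $X=\partial B(R)$, $A=B(j)$ and $T=\{y\}$, and average over $y\in B(4j)$. Each path from $X$ to $A$ contains a spread set of $j$ points in $B(2j)$. So Lemma \ref{l:hit} and \eqref{e:avg} give
\[
\pi(R/2)\ge c\,\pi(j,R)\,j\,\pi(3j)^2/S(j).
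\]
Put $S_n=S(2^n)$ and $b_n=2^n\pi(2^n)/S_n\le1$. Taking $j=2^{m-2}$ and $R=2^{n+1}$ and using Lemma \ref{l:AB}, we obtain
\[
b_nS_n\ge c\,2^{\kappa(n-m)}\,b_m^2\,S_m\qquad(2\le m<n).
\]
Also $S_{n+1}\le(1+b_n)S_n$, since $\pi$ is decreasing. Let $\beta=\min(b_2,2^\kappa-1)$. If $n>2$ and $b_n<\beta$, let $m<n$ be the last index with $b_m\ge\beta$. Then $S_n\le2\cdot2^{\kappa(n-m)}S_m$, so $b_n\ge c\beta^2/2$. Thus $\inf b_n>0$, which proves the first claim. Then \eqref{e:reg} follows from $j\pi(j)\le S(r)$.
\end{proof}

\subsection{A pointwise bound on the two-point function}

We upgrade \eqref{e:avg} by a growth lemma and a covering argument, following the scheme of Krylov and Safonov \cite{KS}.

\begin{prop}\label{p:tau}
We have $\tau(x)\ge c\,\pi(|x|)^2$ for all $x$.
\end{prop}

\begin{proof}
We may assume that $r=|x|$ is large. Put $F=\tau/\pi(r)^2$. By \eqref{e:avg} and \eqref{e:reg}, there is $\epsilon_0>0$ such that the sum of $F$ over $\mathcal U=\{\epsilon_0r\le|y|\le2r\}$ is at least $cr^3$. On $\mathcal U'=\{\epsilon_0r/2\le|y|\le3r\}$ we have $F\le C$.

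\emph{Growth.} We claim that there are $\epsilon,\epsilon'>0$ with the following property. If $\Delta=B(z,\rho)\subseteq\mathcal U'$ and $F\ge a$ on a fraction at least $1-\epsilon'$ of $\Delta$, then $F\ge ca^2$ on $B(z,(1+\epsilon)\rho+1)$.

For bounded $\rho$ this holds because $\tau(y')\ge p_c\tau(y)$ for neighbours $y,y'$. Let $\rho$ be large and $y\in B(z,(1+2\epsilon)\rho)$. Let $\Omega$ be the set of $w$ such that, in each coordinate, $4\epsilon\rho<|w_i|\le\rho/2$ and $w_i$ points from $y_i$ towards $z_i$ (take $w_i>0$ if $y_i=z_i$). Then $y+\Omega\subseteq B(z,(1-2\epsilon)\rho)$. By \eqref{e:reg}, the points of $B(\rho)$ within $4\epsilon\rho$ of a coordinate plane contribute at most $C\epsilon^{1/3}\rho^3\pi(\rho)^2$ to the sum of $\tau$. So, by \eqref{e:avg} and reflection symmetry, we can fix $\epsilon$ so that $\sum_{w\in\Omega}\tau(w)\ge c\rho^3\pi(\rho)^2$.

Put $s=\lfloor\epsilon\rho\rfloor$, so that $\pi(s)$ is of order $\pi(\rho)$. Let $\nu$ be the measure of Proposition \ref{p:feng} for $X=\{o\}$ and $A=\partial B(s)$. In $\Z^3$ it is obtained as a subsequential limit over large boxes. Fix a path $\gamma$ from $o$ to $\partial B(s)$ and a spread set $\xi\subseteq\gamma$ of $s$ points. For $u\in\Delta'=B(z,(1-\epsilon)\rho)$ put
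\[
h(u)=\frac1s\sum_{v\in\xi+u}\tau(v-y)\,\mathbf 1\{v-y\in\Omega\}.
\]
Then $h\le C\pi(\rho)^2$ and $\sum_{u\in\Delta'}h(u)\ge c\rho^3\pi(\rho)^2$.

Call $u$ good if $F\ge a$ on at least half of $\xi+u$. At most $2\epsilon'|\Delta|$ points of $\Delta'$ are not good. So, if $\epsilon'$ is small, the good points carry half of the sum of $h$. For good $u$, Lemmas \ref{l:hit} and \ref{l:reg} give
\[
\P(\gamma+u\conn y)\ge c\,h(u)/\pi(\rho),\qquad\P(\gamma+u\conn o)\ge c\,a\,\pi(r)^2/\pi(\rho).
\]
Apply \eqref{e:F2}, translated by $u$, with the two targets $y$ and $o$, and sum over $u$:
\[
\sum_{u\in\Delta'}\P(u\conn y\conn o)\ge c\,a\,\rho^3\pi(\rho)\,\pi(r)^2 .
\]
By \eqref{e:gladkov} and \eqref{e:reg}, the left side is at most $C\rho^3\pi(\rho)\,\pi(r)\sqrt{\tau(y)}$. This proves the claim.

\emph{Covering.} Tile $\Z^3$ by cubes whose side is a power of $3$ between $\epsilon_0r/3000$ and $\epsilon_0r/1000$. In some cube $\Delta_0$ meeting $\mathcal U$, we have $F\ge a_0$ on a fraction at least $c$ of the points, where $a_0>0$ is a constant. A bounded number of applications of the claim gives constants $a_1,a_2,\ldots>0$ with the following property. If $F\ge a_i$ on more than a fraction $1-\epsilon'$ of a triadic subcube of $\Delta_0$, then $F\ge a_{i+1}$ on the concentric cube five times as large, and in particular on its parent.

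Put $G_i=\Delta_0\cap\{F\ge a_i\}$, and suppose that $G_i$ has density at most $1-\epsilon'$ in $\Delta_0$. Each point of $G_i$ lies in a maximal triadic cube in which $G_i$ has density greater than $1-\epsilon'$. The parents of these cubes lie in $G_{i+1}$, and $G_i$ has density at most $1-\epsilon'$ in each of them. Summing over the maximal parents gives $|G_i|\le(1-\epsilon')|G_{i+1}|$.

So the density in $\Delta_0$ exceeds $1-\epsilon'$ after boundedly many steps. Then $F\ge c$ on $\Delta_0$ and on all adjacent cubes. Applying the claim along a bounded chain of adjacent cubes meeting $\mathcal U$ gives $F(x)\ge c$.
\end{proof}

\subsection{Corridors}\label{ss:corr}

Let $\gamma,\gamma'\subseteq B(10r)$ be connected sets of diameter at least $r$. By Proposition \ref{p:tau} and Lemmas \ref{l:hit} and \ref{l:reg}, $\P_{p_c}(y\conn\gamma)\ge c\pi(r)$ for every $y\in\gamma'$. A second application of Lemma \ref{l:hit} gives $\P_{p_c}(\gamma\conn\gamma')\ge c$. By \eqref{H}, we can fix an integer $M\ge100$ so large that $\pi_{p_c}(10r,Mr)\le c/2$ for all $r$. Define
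\[
\eta_q(r)=\max_{\gamma,\gamma'}\P_q\bigl(\gamma\nconn\gamma'\text{ in }B(Mr)\bigr).
\]
We have shown that $\eta_q(r)\le1-c$ for all $q\ge p_c$ and all integers $r\ge1$.

A \emph{corridor} is a sequence of boxes $B(z_i,r_i)$, $1\le i\le n$, with integer radii $r_i\ge1$, in which consecutive boxes intersect and have radii within a factor $2$. Its \emph{support} is $W=\bigcup_iB(z_i,(M+1)r_i)$. A set \emph{enters} $B(z,r)$ if it contains a connected subset of $B(z,2r)$ of diameter at least $r$.

\begin{lemma}\label{l:corr}
There is $c_1>0$ such that the following holds for $q\ge p_c$. If $\gamma$ enters the first box of a corridor and $\gamma'$ enters the last, then $\P_q(\gamma\conn\gamma'\text{ in }W)\ge c_1^n$. If all radii equal $r$, then $\P_q(\gamma\nconn\gamma'\text{ in }W)\le n\,\eta_q(r)^{1/3}$.
\end{lemma}

\begin{proof}
Let $X=T_1$ and $T_{n+1}$ be the connected sets by which $\gamma$ and $\gamma'$ enter their boxes, and fix $x\in X$. For $2\le i\le n$, let $T_i$ be a face of $B(z_i,r_i)$ at distance at least $r_i$ from $x$. The union of $X$ with any path from $X$ to $T_i$ enters the $i$th box. It is therefore joined to $T_{i+1}$ in $W$, except with probability at most $\eta_q(\min(r_i,r_{i+1}))$, where $r_{n+1}=r_n$. Now apply \eqref{e:F2}, respectively \eqref{e:F1}, in the graph $W$, with $A=T_i$ and $T=T_{i+1}$ for $i=1,\dots,n$.
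\end{proof}

\section{Important edges: proof of Theorem \ref{t:imp}}\label{s:important}

\subsection{Scales above the correlation length}

\begin{lemma}\label{l:super}
There are $\delta\in(0,\delta_0)$ and $R_0$ such that the following holds. If $q\ge p_c$, $R\ge R_0$ and $\pi_q(R,2R)>1-\delta$, then $t_q(r)\le C_m\,t_q(R)\,(R/r)^m$ for all $r\ge R$ and all $m$.
\end{lemma}

\begin{proof}
We omit the subscript $q$.

\emph{Step 1: near misses are rare.} Let $X,X'$ be connected sets of diameter at least $r$, let $x\in X'$, and let $D\supseteq B(x,r)$ be finite. Then, for $s\ge1$,
\begin{equation}\label{e:near}
\P(X\conn B(x,s)\text{ in }D,\ X\nconn X'\text{ in }D)\le C(s/r)^c .
\end{equation}
Indeed, if $\gamma$ is a path from $X$ to $B(x,s)$, then both $X\cup\gamma$ and $X'$ cross the same $c\log(r/s)-C$ disjoint annuli around $x$. By Lemma \ref{l:corr} they are joined inside each annulus with probability at least $c$, independently. Now use \eqref{e:F1}.

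\emph{Step 2: $\eta(R)$ is small.} Put $b=\lfloor R/K_1\rfloor$ and $a=\lfloor b/K_2\rfloor$, for large constants $K_1,K_2$. Divide $\partial B(b)$ into $24$ quarter-faces, which are equivalent under lattice symmetries. Cover $B(R)$ by translates of $B(a)$. Two applications of Harris's inequality give, for each quarter-face $\Phi$,
\[
\P(B(a)\nconn\Phi\text{ in }B(b))\le\P(B(a)\nconn\partial B(b))^{1/24}\le\delta^{c(K_1K_2)^{-3}}.
\]
By \eqref{e:near}, a connected set of diameter at least $b$ containing $o$ is then joined to $\Phi$ in $B(b)$, except with probability at most $\epsilon=\delta^{c(K_1K_2)^{-3}}+CK_2^{-c}$.

Let $\gamma,\gamma'$ be as in the definition of $\eta(R)$. Take points $z_0\in\gamma,z_1,\dots,z_n$ in $B(11R)$, with $n\le CK_1$, such that consecutive points differ by $b$ in one coordinate and $z_n$ is within distance $b$ of $\gamma'$. For any $x\in B(z_i,b)$, some quarter-face of $B(x,b)$ lies in $B(z_{i+1},b)$. So \eqref{e:F1}, in the graph $B(MR)$, gives
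\[
\P(\gamma\conn B(z_i,b),\ \gamma\nconn B(z_{i+1},b))\le\epsilon^{1/3}.
\]
Sum over $i$ and use \eqref{e:near} at the last step to obtain $\eta(R)\le CK_1\epsilon^{1/3}+CK_1^{-c}$. Choosing $K_1$, $K_2$, $\delta$ and $R_0$ in this order makes $\eta(R)$ smaller than any prescribed constant.

\emph{Step 3: $\eta$ decays rapidly.} Let $\gamma,\gamma'$ be as in the definition of $\eta(Kr)$. Choose six points on each, all at mutual distance at least $Kr/30$. They can be joined in pairs by six arcs in $[-11Kr,11Kr]^3$, of length at most $CKr$ and at mutual distance at least $cKr$. The constants are uniform because the rescaled configurations of points form a compact set. For a large fixed $K$, these arcs carry six corridors of radius $r$ with disjoint supports. By Lemma \ref{l:corr} and independence,
\[
\eta(Kr)\le\bigl(C\eta(r)^{1/3}\bigr)^6=C'\eta(r)^2 .
\]
By Step 2 we may assume that $\eta(R)\le1/(2C')$, so $\eta(K^iR)\le2^{-2^i}$. A single corridor gives $\eta(r')\le C\eta(r)^{1/3}$ for $2r\le r'\le2Kr$. Hence $\eta(r)\le C_m(R/r)^m$ for all $r$ and $m$.

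\emph{Step 4: important edges.} Delete $e=\{x,y\}$ and centre the boxes at $x_e$. Let $r\ge\max(R,10M)$, and put $\zeta=C\eta(\lfloor r/10M\rfloor)^{1/3}$. By Lemma \ref{l:corr}, each of the following fails with probability at most $\zeta$:
\begin{itemize}
\item a given path from $B(r)$ to $\partial B(2r)$ is joined to $\partial B(3r)$ outside $B(r)$;
\item two given paths from $B(2r)$ to $\partial B(3r)$ are joined in $B(3r)\setminus B(2r)$.
\end{itemize}
Work in $B(3r)$, let $\mathcal F_i$ be generated by the edges in $B(ir)$, and put $\omega=\P(y\nconn\partial B(3r)\mid\mathcal F_2)$. Given $\mathcal F_1$, inequality \eqref{e:F1} yields
\[
\E(\omega;\ y\conn\partial B(2r)\mid\mathcal F_1)\le\zeta^{1/3}.
\]
Given $\mathcal F_2$, it yields $\P(y\nconn\gamma\mid\mathcal F_2)\le\omega+\zeta^{1/3}$ for each path $\gamma$ from $x$ to $\partial B(3r)$. One more application gives
\[
\P(x\conn\partial B(3r),\ x\nconn y\mid\mathcal F_2)\le(\omega+\zeta^{1/3})^{1/3}.
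\]
By Jensen's inequality, $\P(e\text{ is $3r$-important}\mid\mathcal F_1)\le2\zeta^{1/9}$. Thus $t(3r)\le C\zeta^{1/9}t(r)\le C\zeta^{1/9}(r/R)^3t(R)$, and Step 3 completes the proof.
\end{proof}

With this $\delta$, define
\[
q_k=\max\{q:\ \pi_q(r,2r)\le1-\delta\text{ for all integers }1\le r\le2^k\}.
\]
The derivatives in $q$ of these probabilities are at most $C8^k$, and $\delta<\delta_0$. So $q_k-p_c\ge c8^{-k}$. Also $q_k\to p_c$, because $\pi_q(r,2r)\to1$ for $q>p_c$. Choose a large $k_0$ with $q_{k_0}<q_{k_0-1}$, and then redefine $q_{k_0-1}=1$. For every $k\ge k_0$ and $q\in J_k$, Lemma \ref{l:super} applies with some $R\in(2^{k-1},2^k]$.

\subsection{Separating and joining two arms}

Fix $k>k_0$ and $q\in J_k$, and omit the subscript $q$. We have $\pi(r,2r)\le1-\delta$ for $r\le2^{k-1}$. So there is $\alpha\in(0,\frac12]$, depending only on $\delta$, such that
\begin{equation}\label{e:decay}
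\pi(a,b)\le C(a/b)^\alpha\qquad(1\le a\le b\le2^k).
\end{equation}
Put $R=2^{k-5}$ and work in the graph $B(8R)$. Let $X_1=B(R)$ and $X_2=\partial B(8R)$, and define
\[
I(q)=\frac d{dq}\P_q(X_1\conn X_2)=\sum_e\P(e\text{ is pivotal for }X_1\conn X_2).
\]
Then $\int_{J_k}I\le1$. For $\frac52R\le|z|\le\frac{13}2R$ and $\rho\le R$, let $O_z(\rho)$ be the event that, when the edges inside $B(z,\rho)$ are deleted, $X_1$ and $X_2$ are both joined to $B(z,\rho)$ but not to each other. This event increases with the box.

The next lemma is a quasi-multiplicativity bound. The plan of separating the arms and then joining them is Kesten's \cite{Kesten87}.

\begin{lemma}\label{l:QM}
There are constants $r_0,C_0$ with the following property. Let $r\in[r_0,R/C_0]$ be a power of $2$, and let $e$ be an edge with $\frac52R\le|x_e|\le\frac{13}2R$ and $\P(O_{x_e}(4r))\ge(r/R)^3$. Then
\[
\P(e\text{ is pivotal for }X_1\conn X_2)\ge c\,\P(e\text{ is $r$-important})\,\P(O_{x_e}(4r)).
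\]
\end{lemma}

\begin{proof}
Delete $e=\{x_1,x_2\}$ and move the origin to $x_e$. Put $a(\rho)=\P(e\text{ is $\rho$-important})$ and $b(\rho)=\P(O_{x_e}(\rho))$. Let $\Theta\ge6$ be a constant, fixed at the end of the proof. Among powers of $2$, let $\rho_1\in[1,r]$ maximize $\rho^\Theta a(\rho)$, and let $\rho_2\in[4r,R]$ maximize $\rho^{-\Theta}b(\rho)$. The hypothesis gives $\rho_2\le4\sqrt{rR}\le R/4$. Hence $b(4\rho_2)\le4^\Theta b(\rho_2)$, and $a(\rho_1/4)\le4^\Theta a(\rho_1)$ if $\rho_1\ge4$.

\emph{Separating the inner arms.} Suppose first that $\rho_1\ge r_0$. When $e$ is $\rho_1$-important, let $\mathcal C_i$ be the cluster of $x_i$ in $B(\rho_1)$. Let $z_i$ be the first point of $\partial B(\rho_1/2)$, in a fixed order, that is joined to $x_i$ inside $B(\rho_1/2)$.

Condition on the edges in $B(\rho_1/4)$ and on $\mathcal C_i$ with its open edges, which determines $z_i$. The other cluster can reach $B(z_i,\epsilon\rho_1)$ only by crossing from $\partial B(z_i,\rho_1/8)$ along unrevealed edges. By \eqref{e:decay}, the probability that $e$ is $\rho_1$-important and this happens for some $i$ is at most $C\epsilon^\alpha a(\rho_1/4)$. This is at most $a(\rho_1)/2$ if $\epsilon=\epsilon(\Theta)$ is small.

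Put $s_l=\lfloor\epsilon\rho_l/(100M)\rfloor$ for $l=1,2$, and take $r_0$ to be a power of $2$ so large that $s_l\ge1$. By the pigeonhole principle, there are $y_1,y_2\in\partial B(\rho_1/2)$, at distance at least $\epsilon\rho_1/2$, for which the following event $E_{\rm in}$ has probability at least $c\,a(\rho_1)$:
\begin{quote}
$x_1\nconn x_2$ in $B(\rho_1)$, and for $i=1,2$, $x_i\conn B(y_i,s_1)$ in\\
$G_i=B(\rho_1/2)\setminus B(y_{3-i},\epsilon\rho_1/2)$.
\end{quote}
If $\rho_1<r_0$, replace $\rho_1$ by $r_0$ and take $y_1,y_2$ on the axis of $e$. Then $\P(E_{\rm in})\ge c$, since only boundedly many edges need to be prescribed. In both cases $\P(E_{\rm in})\ge c(r/\rho_1)^\Theta a(r)$.

\emph{Separating the outer arms.} On $O_{x_e}(\rho_2)$, argue in the same way with the clusters of $X_1$ and $X_2$. Use the first point of $\partial B(2\rho_2)$ that is joined to $X_i$ in $\{|x|\ge2\rho_2\}$, and condition on the edges not inside $B(4\rho_2)$. The exceptional probability is at most $C\epsilon^\alpha b(4\rho_2)\le b(\rho_2)/2$. We obtain $y_1',y_2'\in\partial B(2\rho_2)$, at distance at least $\epsilon\rho_2/2$, for which the following event $E_{\rm out}$ has probability at least $c(\rho_2/r)^\Theta b(4r)$:
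\begin{quote}
$X_1\nconn X_2$ when the edges inside $B(\rho_2)$ are deleted, and for $i=1,2$,\\
$X_i\conn B(y_i',s_2)$ in $G_i'=\{|x|\ge2\rho_2\}\setminus B(y'_{3-i},\epsilon\rho_2/2)$.
\end{quote}

The events $E_{\rm in}$ and $E_{\rm out}$ are independent. Given the edges inside $B(\rho_1/2)$ and inside $\{|x|\ge2\rho_2\}$, they are decreasing. By Harris's inequality we may therefore also impose $B(\rho_1/2)\nconn\partial B(\rho_1)$ and $B(\rho_2)\nconn\partial B(2\rho_2)$, at the cost of a factor $\delta^2$. Put $X_i^+=X_i\cup\{x_i\}$, and let $E_0$ be the event that the four arms exist and that $X_1^+\nconn X_2^+$ in the whole graph. Then
\begin{equation}\label{e:E0}
\P(E_0)\ge c\,(\rho_2/\rho_1)^\Theta\,a(r)\,b(4r).
\end{equation}

\emph{Two corridors.} For $i=1,2$, choose a corridor from $B(y_i,s_1)$ to $B(y_i',s_2)$, with support $W_i$, as follows. It leaves $B(\rho_1/2)$ perpendicularly and moves within $B(\rho_1)$ to the first coordinate axis, on the positive side for $i=1$ and the negative side for $i=2$. It follows that axis to $\partial B(\rho_2)$, with radii proportional to the distance from the origin. It then moves to $y_i'$, arriving perpendicularly.

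We can arrange that the doubled boxes $B(z,2(M+1)r')$, for $B(z,r')$ in corridor $i$, avoid $G_{3-i}\cup G'_{3-i}\cup W_{3-i}$. Each corridor has at most $n=C(\epsilon)+C_1\log_2(\rho_2/\rho_1)$ boxes, where $C_1$ depends only on $M$.

\emph{Joining.} Let $\mathcal K_i$ be the open cluster of $X_i^+$. On $E_0$, first condition on $\mathcal K_1$. The edges not touching $\mathcal K_1$ are independent, and the two arms of $X_2^+$ use no edge in the doubled boxes of corridor $1$. For each such box, the annulus between radii $(M+1)r'$ and $2(M+1)r'$ is not crossed off $\mathcal K_1$ with probability at least $\delta$. So we may impose $\mathcal K_2\cap W_1=\emptyset$ at the cost of a factor $\delta^n$.

Now condition on $\mathcal K_2$ instead. The graph $H=(G_1\cup G_1'\cup W_1)\setminus\mathcal K_2$ carries independent percolation and contains $W_1$. In it, the two arms of $X_1^+$ are independent events, say of probabilities $u$ and $u'$. Any path from $x_1$ to $B(y_1,s_1)$ enters the first box of corridor $1$, and any path from $X_1$ to $B(y_1',s_2)$ enters the last. Two applications of \eqref{e:F2}, with sources $x_1$ and $X_1$, and Lemma \ref{l:corr} give
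\[
\P(x_1\conn X_1\text{ in }H\mid\mathcal K_2)\ge36^{-2}\,c_1^n\,uu' .
\]
Thus, at the cost of a factor $c(\delta c_1)^n$, we can replace the two arms of $X_1^+$ in $E_0$ by a connection from $x_1$ to $X_1$ in $G_1\cup G_1'\cup W_1$, while keeping $X_1^+\nconn X_2^+$.

That connection avoids the doubled boxes of corridor $2$, so we can repeat both steps with the indices exchanged. On the resulting event, $e$ is pivotal. Hence
\[
\P(e\text{ is pivotal})\ge c\,(\delta c_1)^{2n}\,\P(E_0)\ge c\,(\rho_1/\rho_2)^{C_2}\,\P(E_0),
\]
where $C_2=2C_1\log_2(1/\delta c_1)$ does not depend on $\epsilon$ or $\Theta$. Take $\Theta=\max(6,C_2)$ and use \eqref{e:E0}.
\end{proof}

\subsection{Scales below the correlation length}

We use the two-function OSSS inequality \cite[section 3.3]{OSSS}. Let $f,g$ be $\{0,1\}$-valued functions of finitely many independent variables, and suppose that a randomized algorithm determines $g$ and reveals variable $z$ with probability $d_z$. Then
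\[
|\operatorname{Cov}(f,g)|\le\sum_zd_z\,\P(\text{resampling variable $z$ changes }f).
\]

Let $f$ be the indicator of $X_1\conn X_2$, and $g$ that of $B(3R)\conn\partial B(6R)$. Since $f\le g$, Lemma \ref{l:AB} gives $\operatorname{Cov}(f,g)=\E f\,(1-\E g)\ge c$. Let $r\in[r_0,R/C_0]$ be a power of $2$. As variables take the blocks of edges $\{e:x_e\in B(z,r)\}$, for $z\in(2r+1)\Z^3$.

As in \cite{DRT}, determine $g$ by choosing an integer $\rho\in[3R,6R]$ uniformly and exploring, block by block, the clusters of $\partial B(\rho)$ within the annulus. Only blocks that meet the annulus are revealed, and \eqref{e:decay} gives $d_z\le C(r/R)^\alpha$. Resampling block $z$ can change $f$ only on $O_z(r+1)$. Therefore
\[
\sum_z\P(O_z(r+1))\ge c\,(R/r)^\alpha ,
\]
where the sum runs over the blocks that meet the annulus.

The terms smaller than $(r/R)^3$ contribute at most $C$, which is less than half of the total if $C_0$ is large. For $e$ in any other block we have $O_z(r+1)\subseteq O_{x_e}(4r)$, so Lemma \ref{l:QM} applies. Summing over these edges gives
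\[
I(q)\ge c\,t_q(r)\,(R/r)^\alpha .
\]

We have $t_q(r_0)\ge c$, and $t_q(r')\le(r'/r)^3t_q(r)$ for $r'\ge r$. It follows that $I(q)\ge c2^{\alpha k}$ and that $t_q(r)\le CI(q)(r/2^k)^\alpha$ for all $1\le r\le2^k$. Lemma \ref{l:super} gives the rest of \eqref{e:t} for $k>k_0$. On $J_{k_0}$ put $I=1$. There \eqref{e:t} follows from Lemma \ref{l:super} and $t_q(r)\le r^3$.

Finally, $\int_{J_k}I\le1$ and $I\ge c2^{\alpha k}$ give $|J_k|\le C2^{-\alpha k}$. Summing over the later windows yields $q_k-p_c\le C2^{-\alpha k}$. This completes the proof of Theorem \ref{t:imp}.\qed

\begin{thebibliography}{99}\small

\bibitem{AB} M. Aizenman and A. Burchard. H\"older regularity and dimension bounds for random curves. \emph{Duke Math. J.} 99 (1999).

\bibitem{AGHS} O. Angel, J. Goodman, F. den Hollander and G. Slade. Invasion percolation on regular trees. \emph{Ann. Probab.} 36 (2008).

\bibitem{BHK} J. van den Berg, O. H\"aggstr\"om and J. Kahn. Some conditional correlation inequalities for percolation and related processes. \emph{Random Structures Algorithms} 29 (2006).

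\bibitem{BJV} J. van den Berg, A. A. J\'arai and B. V\'agv\"olgyi. The size of a pond in 2D invasion percolation. arXiv:0708.4369.

\bibitem{BR} A. Blanc-Renaudie. Notes on Kozma and Nitzan's proof of $\theta(p_c)=0$. arXiv:2610.10502.

\bibitem{BCKS} C. Borgs, J. T. Chayes, H. Kesten and J. Spencer. Uniform boundedness of critical crossing probabilities implies hyperscaling. \emph{Random Structures Algorithms} 15 (1999).

\bibitem{CCN} J. T. Chayes, L. Chayes and C. M. Newman. The stochastic geometry of invasion percolation. \emph{Comm. Math. Phys.} 101 (1985).

\bibitem{DS1} M. Damron and A. Sapozhnikov. Outlets of 2D invasion percolation and multiple-armed incipient infinite clusters. arXiv:0903.4496.

\bibitem{DS2} M. Damron and A. Sapozhnikov. Limit theorems for 2D invasion percolation. arXiv:1005.5696.

\bibitem{DSV} M. Damron, A. Sapozhnikov and B. V\'agv\"olgyi. Relations between invasion percolation and critical percolation in two dimensions. \emph{Ann. Probab.} 37 (2009).

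\bibitem{Demin} Demin. Polynomial one-arm decay and the correlation length in Bernoulli percolation. Zenodo preprint (2026), as cited in \cite{Feng}.

\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion. Sharp phase transition for random-cluster and Potts models via decision trees. \emph{Ann. of Math.} 189 (2019).

\bibitem{Feng} Y. Feng. Polynomial decay of the one-arm probability for critical percolation in dimensions three and higher. arXiv:2612.24674.

\bibitem{Gladkov} N. Gladkov. Percolation inequalities and decision trees. arXiv:2408.08457.

\bibitem{Goodman} J. Goodman. Exponential growth of ponds in invasion percolation on regular trees. arXiv:0912.5205.

\bibitem{Gouere} J.-B. Gou\'er\'e. Subcritical regimes in the Poisson Boolean model of continuum percolation. \emph{Ann. Probab.} 36 (2008).

\bibitem{HPS} O. H\"aggstr\"om, Y. Peres and R. H. Schonmann. Percolation on transitive graphs as a coalescent process: relentless merging followed by simultaneous uniqueness. In \emph{Perplexing Problems in Probability}, Birkh\"auser, 1999.

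\bibitem{Kesten82} H. Kesten. \emph{Percolation Theory for Mathematicians}. Birkh\"auser, 1982.

\bibitem{Kesten87} H. Kesten. Scaling relations for 2D-percolation. \emph{Comm. Math. Phys.} 109 (1987).

\bibitem{KN} G. Kozma and S. Nitzan. A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality. arXiv:2401.12397.

\bibitem{KS} N. V. Krylov and M. V. Safonov. A certain property of solutions of parabolic equations with measurable coefficients. \emph{Math. USSR-Izv.} 16 (1981).

\bibitem{NS} D. L. Stein and C. M. Newman. Broken ergodicity and the geometry of rugged landscapes. \emph{Phys. Rev. E} 51 (1995).

\bibitem{OSSS} R. O'Donnell, M. Saks, O. Schramm and R. Servedio. Every decision tree has an influential variable. \emph{Proc. 46th IEEE FOCS} (2005).

\bibitem{QM3} Quasi-multiplicativity and scaling relations in three-dimensional critical percolation. Preprint, arXiv:2612.50439.

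\end{thebibliography}

\end{document}
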